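# Mid-gap discrete breathers of nonlinear dimer lattices: a global branch from the anti-continuous to the continuous limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of anharmonic oscillators with alternating couplings of Su–Schrieffer–Heeger (SSH) type. Hofstrand, Li and Weinstein proved that periodic orbits of an isolated dimer persist as discrete breathers when the out-of-cell coupling is small. Their computations and formal asymptotics indicate that the mid-gap breather survives until the phonon gap closes, where it becomes a nonlinear Dirac soliton. We prove this for hardening and softening quartic potentials, under an explicit condition that includes their parameter values. The breathers form one real-analytic curve over the whole topologically trivial phase, and each is non-degenerate within its symmetry class. As the gap closes they approach an explicit soliton, with a relative error that is uniform over the lattice. We also obtain breathers in the non-trivial phase and justify the Dirac approximation at every relative position in a narrow gap.

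## 1. Introduction

### 1.1. Motivation and background

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. They are usually constructed in one of two limits. In the anti-continuous limit a few sites carry the motion, while in the continuous limit a small envelope spreads over many sites. Neither construction shows that the two kinds of solution lie on one branch, since the branch could fold or lose localization in between.

We settle this question for the mid-gap breathers of the nonlinear SSH lattice studied in [1]:

$$
\begin{aligned}
\ddot X_n^A&=-V'(X_n^A)+\gamma_{\rm in}X_n^B+\lambda\gamma_{\rm out}X_{n-1}^B,\\
\ddot X_n^B&=-V'(X_n^B)+\gamma_{\rm in}X_n^A+\lambda\gamma_{\rm out}X_{n+1}^A,
\end{aligned}\qquad n\in\mathbb Z.\tag{1.1}
$$

Here $\gamma_{\rm in},\gamma_{\rm out}>0$ and $\lambda\ge0$. Except in Section 6.2,

$$V(x)=\tfrac12\omega_0^2x^2+\tfrac14\Gamma x^4,\qquad \Gamma\ne0,\qquad \varsigma=\operatorname{sign}\Gamma .$$

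The phonon gap is the set $|\omega^2-\omega_0^2|<|\epsilon|$, where $\epsilon=\gamma_{\rm in}-\lambda\gamma_{\rm out}$. It closes at $\lambda_\star=\gamma_{\rm in}/\gamma_{\rm out}$, which separates the topologically trivial phase $\lambda<\lambda_\star$ from the non-trivial one. The only frequency that stays in the gap for all $\lambda<\lambda_\star$ is $\omega_0$.

### 1.2. Summary of the article and results

1. *Global continuation; Theorem 2.1.* If $\gamma_{\rm in}\le\omega_0^2/5$, the dimer orbit of frequency $\omega_0$ continues analytically over all of $[0,\lambda_\star)$. Theorem 2.2 of [1] gives an unspecified small interval and assumes non-degeneracy. Here non-degeneracy is proved along the whole branch.

2. *The continuous limit; Theorem 2.1(c).* The same branch converges to an explicit Dirac soliton, with relative error $O(\epsilon)$ at every site. Its limiting $\ell^2$ norm is found in closed form.

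3. *Other frequencies; Theorem 5.1.* For small $\epsilon$ we justify the formal wave form (1.10) of [1] for every detuning $|\nu|<1$. This was left open there.

4. *The non-trivial phase and other potentials; Section 6.* We transfer the results to $\lambda>\lambda_\star$ and to even analytic potentials.

The main step is in Section 4. An inequality between ratios of neighboring amplitudes propagates inward from spatial infinity, and it tolerates the errors caused by higher harmonics. A Sturm comparison converts it into a spectral gap for the linearization, uniformly up to $\lambda_\star$.

### 1.3. Relation to previous work

Continuation from the anti-continuous limit is due to MacKay and Aubry [2]. The model (1.1), its envelope equations and the numerical picture proved here are taken from [1]. Later studies of kagome and honeycomb lattices [3, 4] also combine local existence with numerical continuation. The chirality of SSH gap solitons was described in [5].

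Small-amplitude Klein–Gordon breathers are constructed in [6, 7], and we use the same splitting into first and higher harmonics. Dirac-type envelope equations have been justified for periodic nonlinear Schrödinger equations by Pelinovsky and Schneider [8], and recently by Borrelli, Danesi, Dovetta and Tentarelli [9]. Theorem 5.1 is a lattice counterpart of those results, all of which are local near a limit.

Variational methods give breathers and gap solitons without weak coupling [10, 11], but they do not give a non-degenerate curve. Continuing a solution by a priori bounds and oscillation theory is a familiar strategy for ground states; see [12]. Non-perturbative transversality results for certain planar maps are due to Fontich [13]. In our problem the spatial dynamics is infinite-dimensional. We know of no earlier proof that a non-degenerate branch of Klein–Gordon breathers joins the two limits.

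## 2. Discrete breathers throughout the trivial phase

Let $\mathcal H^j_{\rm sym}$ be the space of sequences of even, $2\pi/\omega_0$-periodic functions that have square-summable $H^j$ norms and satisfy $X_n^A=\varsigma X^B_{-n}$.

At $\lambda=0$, let $X_*$ be the state supported in the cell $n=0$ with $X_0^A=\varsigma X_0^B=z$. Here $z$ is the even solution of $\ddot z=-V'(z)+\varsigma\gamma_{\rm in}z$ with $z(0)>0$ and least period $2\pi/\omega_0$. It is unique because the Duffing period is strictly monotone in the amplitude. In the terminology of [1], $X_*$ is of Type I if $\Gamma>0$ and of Type II if $\Gamma<0$.

Set

$$\kappa=\lambda/\lambda_\star,\quad Q=\kappa^4,\quad \delta=\gamma_{\rm in}/\omega_0^2,\quad \tau=\omega_0t,$$

$$\begin{pmatrix}X_n^A\\ X_n^B\end{pmatrix}=\sqrt{\frac{4\gamma_{\rm in}}{3|\Gamma|}}\,(-1)^n\begin{pmatrix}u_{-n}(\tau)\\ \varsigma\, u_n(\tau)\end{pmatrix}.\tag{2.1}$$

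Then (1.1) becomes

$$\mathcal Lu=N(u):=\tfrac43u^3,\qquad \mathcal L=H-\frac\varsigma\delta(\partial_\tau^2+1),\qquad (Hu)_n=u_{-n}-\kappa u_{-n-1}.\tag{2.2}$$

We write $u_n=\psi_n\cos\tau+w_n$, where $w_n$ has no first harmonic.

**Theorem 2.1 (Global continuation).** *Let $\delta\le1/5$. There is a real-analytic curve $\lambda\in[0,\lambda_\star)\mapsto X^\lambda\in\mathcal H^2_{\rm sym}$ of solutions of (1.1), with $X^0=X_*$, that has the following properties.*

*(a) Non-degeneracy. For every $\lambda$, the linearization at $X^\lambda$ is an isomorphism from $\mathcal H^2_{\rm sym}$ to $\mathcal H^0_{\rm sym}$.*

*(b) Localization and chirality. With an absolute constant $C$, $|u_n(\tau)|\le C\sqrt{1-\kappa}\,\kappa^{|n|}$. For $\kappa>0$ and $n\to+\infty$, $\kappa^{-n}\psi_n$ has a positive limit and $\psi_{-n}/\psi_n^3\to(1-\kappa^4)^{-1}$.*

*(c) Continuous limit. As $\lambda\uparrow\lambda_\star$, uniformly in $n\in\mathbb Z$ and $\tau$,*

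$$u_n(\tau)=\frac{\sqrt{1-\kappa^4}\;\kappa^n}{\sqrt{1+\kappa^{8n}}}\,\big(\cos\tau+O(1-\kappa)\big).$$

*In particular, $\|X^\lambda(0)\|_{\ell^2}^2\to4\sqrt2\,\pi\gamma_{\rm in}/(3|\Gamma|)$.*

**Remark 2.2.** The mid-gap computations in [1] use $\omega_0^2=3$, $\gamma_{\rm in}=1/2$ and $\Gamma=\pm1$, so $\delta=1/6$. The limiting norm in (c) is then $1.721\ldots$, matching the value $1.72$ reported there. That paper also asks whether nearly singular Jacobians along the Type II branch signal bifurcations. By (a), the branch has no fold and no symmetry-preserving bifurcation.

The proof uses no computer assistance. Decimal constants are rounded in the safe direction. We assume $\delta\le1/5$ through Section 5.1.

### 2.1. A compact fixed point problem

Let $\mathcal A$ be the space of series $z=\sum_{m\text{ odd}}z_m\cos m\tau$ with norm $|z|=\sum|z_m|$. Triple products satisfy $|zz'z''|\le|z||z'||z''|$.

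For $z=\alpha\cos\tau+w$, write $N(z)=N_1(z)\cos\tau+N_\perp(z)$. The first harmonic of $4w\cos^2\tau$ has coefficient $w_3$, so

$$|N_1-\alpha^3|\le\alpha^2|w|+4|\alpha||w|^2+\tfrac43|w|^3,\qquad |N_\perp|\le\tfrac43(|\alpha|+|w|)^3-|\alpha|^3.\tag{2.3}$$

The operator $H$ is symmetric, $\|H\|\le2$, and its inverse $G$ has a nonnegative kernel:

$$(G\varphi)_n=\sum_{j\ge-n}\kappa^{n+j}\varphi_j .$$

On the $m$th harmonic, $\mathcal L=H+\varsigma(m^2-1)/\delta$, and $(m^2-1)/\delta\ge40$ for $m\ge3$. Let $\mathcal L_\perp$ be the restriction to odd $m\ge3$. If a bounded weight $\varpi\ge0$ satisfies $\varpi_{-n}+\kappa\varpi_{-n-1}\le C\varpi_n$ with $C<40$, a Neumann series gives

$$|\varphi_n|\le\varpi_n\ \text{ for all }n\quad\Longrightarrow\quad|(\mathcal L_\perp^{-1}\varphi)_n|\le\frac{\varpi_n}{40-C}.\tag{2.4}$$

For $\varpi_n=\kappa^{|n|}$ we may take $C=2$. For $\varpi_n=\kappa^{3|n|}$ and $\kappa\ge\kappa_0:=1/\sqrt2$ we may take $C=3$.

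Put $u_n=\kappa^{|n|}U_n$, with $U_n=q_n\cos\tau+\Omega_n$ and $U\in\mathcal E:=\ell^\infty(\mathbb Z;\mathcal A)$. Equation (2.2) takes the form

$$
\begin{gathered}
q_{-n}=\kappa^{2n}\sum_{j\ge0}Q^jN_1(U_{n+j}),\qquad q_n=q_0+\sum_{j=1}^n\kappa^{2j}N_1(U_{-j})\qquad(n\ge0),\\
\Omega=\tilde{\mathcal L}_\perp^{-1}\big(\kappa^{2|n|}N_\perp(U_n)\big).
\end{gathered}\tag{2.5}
$$

The tilde denotes conjugation by $\kappa^{|n|}$. The conjugate of $H$ is polynomial in $\kappa$ and has norm at most $2$.

Thus (2.5) reads $U=\mathcal K_\kappa N(U)$, where $\mathcal K_\kappa$ is analytic in $|\kappa|<1$. The operator $\mathcal K_\kappa$ is compact on $\mathcal E$, because its input is damped by $\kappa^{2|n|}$ and by $O(m^{-2})$. From now on, *solution* means a solution of (2.5) in $\mathcal E$.

For any solution, $\Omega_n\to0$ and $q_n$ has a limit $q_\infty$ as $n\to+\infty$. Hence for $\kappa>0$,

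$$\kappa^{-n}\psi_n\to q_\infty,\qquad\kappa^{-3n}\psi_{-n}\to q_\infty^3/(1-Q).\tag{2.6}$$

### 2.2. Reduction of the linearized operator

Suppose $\sup|u_n|^2\le1.2$. The linearization of (2.2) is $\mathcal L-M$, where $M=4u^2$ and $0\le M\le4.8$. Normalize the $L^2$ norm so that $\|\cos\tau\|=1$. With respect to the first and the higher odd harmonics, the blocks of $M$ satisfy, site by site,

$$|M_{11}-3\psi^2|\le2|\psi||w|+4|w|^2,\qquad\|M_{\perp1}\|\le\psi^2+8|\psi||w|+4|w|^2.\tag{2.7}$$

Define on $\ell^2(\mathbb Z)$ the self-adjoint operator

$$P=M_{11}+M_{\perp1}^*RM_{\perp1},\qquad R=(\mathcal L_\perp-M_{\perp\perp})^{-1},\qquad\|R\|\le1/33 .$$

Since $M\ge0$, we have $M_{\perp1}^*M_{\perp1}\le4.8M_{11}$. Therefore

$$P\ge0.85M_{11}\ge0.\tag{2.8}$$

**Lemma 2.3.** *If $H-P$ is injective on $\ell^2$, then the linearization is an isomorphism $\mathcal H^2_{\rm sym}\to\mathcal H^0_{\rm sym}$, and $I-\mathcal K_\kappa N'(U)$ is invertible on $\mathcal E$.*

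*Proof.* Both operators are compact perturbations of isomorphisms, so it suffices to prove injectivity. Odd and even harmonics decouple. On odd harmonics, $H-P$ is the Schur complement of $\mathcal L-M$.

On even harmonics, the block $m=0$ is $H-\varsigma/\delta-\bar M$, where the time average satisfies $0\le\bar M\le2.4$. This block is definite, of sign $-\varsigma$. The block $m\ge2$ is definite of sign $\varsigma$, since $15>2+4.8$. A self-adjoint operator whose two diagonal blocks are definite with opposite signs is injective.

Finally, suppose $\Xi=\mathcal K_\kappa N'(U)\Xi$. Then $\kappa^{|n|}\Xi_n$ is a square-summable null vector of $\mathcal L-M$, so it vanishes. Hence $\mathcal K_\kappa N'(U)\Xi=0$ and $\Xi=0$. ∎

We call a solution *non-degenerate* if $\sup|u_n|^2\le1.2$ and $H-P$ is injective.

## 3. The strongly dimerized regime

In this section $0\le\kappa\le\kappa_0$, so $Q\le1/4$. Put $\bar q=\sup_{n\ge0}q_n$ and $r=\bar q^2/(1-Q)$. Consider the conditions

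$$\tfrac12\le r\le1.16,\qquad q_n\ge0.8\,\bar q>0\quad(n\ge0),\qquad|\Omega_n|\le\bar q/80\quad(n\in\mathbb Z).\tag{I}$$

**Proposition 3.1.** *A solution satisfying (I) is non-degenerate, and it satisfies the stronger bounds*

$$0.88\le r\le1.155,\qquad q_n\ge0.9\,\bar q\quad(n\ge0),\qquad|\Omega_n|\le0.0118(1-Q)\bar q.$$

*Proof. Bounds.* For $n\ge0$, (2.3) gives $0<N_1(U_n)\le1.0132\,\bar q^3$. By (2.5),

$$0\le q_{-n}\le1.176\,\kappa^{2n}\bar q.\tag{3.1}$$

Hence $|N_\perp(U_n)|\le0.384\,\bar q^3$ for all $n$. Dividing by $38$ gives the bound on $\Omega$.

For $z\ge0$ we have $z^2+4z+\frac43\le0.03z^3+260$. So (2.3) gives $|N_1-\alpha^3|\le0.03\alpha^3+260|w|^3$ for $\alpha\ge0$. Apply this to the increments $q_j-q_{j-1}$ in (2.5). The terms containing $\Omega$ sum to at most $0.0005\,\bar q$. The rest of the $j$th increment lies between $0$ and $1.944(1-Q)Q^{2j}\bar q$. Writing $q_0=(1-d)\bar q$, we obtain

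$$0\le d\le0.389Q+0.0005<0.1,\qquad q_n^3\ge0.98\,\bar q^3\quad(n\ge1).$$

Now (2.3) yields $|N_1(U_n)/q_n^3-1|\le0.014$ for $n\ge0$. Divide the identity $q_0=\sum Q^nN_1(U_n)$ by $q_0$ and use $(1-d)^2\ge0.99-1.8d$:

$$\frac1{0.986\,r}\ge(1-Q)(1-d)^2+\frac{0.98Q}{1-d}\ge0.99-0.01Q-d(1.8-2.78Q)\ge0.879.$$

The last step uses that $Q(1.8-2.78Q)$ increases on $[0,1/4]$. Thus $r\le1.155$. The same identity gives

$$r\ge\sum_{n\ge0}Q^nq_n^2\ge0.9/1.014>0.88.\tag{3.2}$$

*Non-degeneracy.* By (I) and (3.1), $|u_n|^2\le1.2$. Put $\rho_n=|\psi_n|+1.16|w_n|$. From (2.7), $M_{11}\le3\rho^2$ and $\|M_{\perp1}\|\le\rho(|\psi|+7|w|)$. Therefore $P\le3.042\rho^2$. Moreover,

$$\rho_n\le1.014\,\bar q\kappa^n\quad(n\ge0),\qquad\rho_{-j}\le(1.176\kappa^{2j}+0.014)\bar q\kappa^j\quad(j\ge1).$$

Split $G=\chi\chi^\top+G_0$, where $\chi_n=\kappa^n$ for $n\ge0$ and $\chi_n=0$ otherwise. The operator $G_0$ couples only negative indices to nonnegative ones. The Hilbert–Schmidt norm of one of its two blocks gives

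$$\|\rho G_0\rho\|\le\Big(\sum_{1\le j\le n}\rho_{-j}^2\kappa^{2(n-j)}\rho_n^2\Big)^{1/2}\le1.014\,r\Big(\frac{1.176\,Q}{\sqrt{1+Q}}+0.014\sqrt Q\Big)\le0.318.$$

So $T_0=P^{1/2}G_0P^{1/2}$ has norm less than $1$. Put $v=P^{1/2}\chi$. By (2.7), (2.8) and (3.2), $\|v\|^2\ge0.85\cdot2.97\cdot0.88>2$.

Suppose $H\xi=P\xi$ with $\xi\ne0$. Then $\zeta=P^{1/2}\xi\ne0$ and $(I-T_0)\zeta=\langle v,\zeta\rangle v$. This forces $\langle v,(I-T_0)^{-1}v\rangle=1$. But that quantity is at least $\|v\|^2/2>1$. ∎

## 4. Continuation up to the closing of the gap

Now let $\kappa_0\le\kappa<1$, so $1/4\le Q<1$. For a solution with $\psi>0$ and for $n\ge0$, put

$$A_n=\psi_{-n},\quad B_n=\psi_n,\qquad a_n=\frac{\kappa\psi_{-n-1}}{\psi_{-n}}=1-x_n,\qquad b_n=\frac{\kappa\psi_{n-1}}{\psi_n}=1-y_n .$$

Note that $x_0=y_0$. In place of (I) we use

$$\psi_n>0,\quad|w_n|\le\psi_n/100\quad(n\in\mathbb Z),\qquad y_n\le x_n\quad(n\ge0).\tag{II}$$

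Sections 4.1–4.3 concern a solution satisfying (II).

### 4.1. Control of the higher harmonics

Define $e_n$ by $N_1(u_n)=(1+e_n)\psi_n^3$, and put $W_n=(1+e_n)\psi_n^2$. Then $H\psi=W\psi$, that is,

$$x_n=(1+e_n)B_n^3/A_n,\qquad y_n=(1+e_{-n})A_n^3/B_n.\tag{4.1}$$

**Lemma 4.1.** *For all $n\in\mathbb Z$,*

$$\psi_n^2\le1.028(1-Q),\qquad|w_n|\le0.0106(1-Q)\psi_n,\qquad|e_n|\le0.011(1-Q).$$

*Proof.* By (2.3), $|e_n|\le0.0105$. Hence $x_n,y_n\in(0,1)$, and $q_n$ increases for $n\ge0$. The first formula in (2.5) then gives $B_n^3\le1.011(1-Q)A_n$. From $y_n\le x_n$ we get $A_n\le1.0053B_n$. Consequently

$$\psi_{\pm n}^3\le1.028(1-Q)A_n,\qquad\psi_{\pm n}^2\le1.028(1-Q),\qquad a_n\ge1-1.022(1-Q)\ge0.93Q.$$

The weight $\varpi_{\pm n}=A_n$ is admissible in (2.4) with $C=3.2$, because $1+a_n\le2$ and $1+\kappa^2/a_{n-1}\le3.2$. Since $|N_\perp(u_n)|\le0.374\psi_n^3$,

$$|w_{\pm n}|\le\frac{0.374\cdot1.028}{36.8}(1-Q)A_n\le0.0106(1-Q)\psi_{\pm n}.$$

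A second use of (2.3) gives the bound on $e_n$. ∎

### 4.2. An invariant inequality

Dividing consecutive instances of (4.1) gives

$$\frac{x_n}{a_n}=\frac{x_{n+1}b_{n+1}^3}{Q_n},\qquad\frac{y_{n+1}}{b_{n+1}}=p_ny_n,\qquad p_n:=\frac{a_n^3}{Q_n'},\tag{4.2}$$

where

$$Q_n=Q\,\frac{1+e_{n+1}}{1+e_n},\qquad Q_n'=Q\,\frac{1+e_{-n}}{1+e_{-n-1}}.$$

Every ratio $(1+e_i)/(1+e_j)$ is at most $\exp(0.0221(1-Q))\le1.017$. Set

$$h=\log(1/Q),\qquad Q_+=Q^{24/25},\qquad\vartheta=(Q_+/Q)\exp(0.0221(1-Q)).$$

Then

$$Q_+/\vartheta\le Q_n,Q_n'\le Q_+,\qquad Q_+\ge0.264,\qquad\vartheta\le1.075,\qquad\log\vartheta\le0.0621h.$$

**Proposition 4.2.** *For all $n\ge0$,*

$$a_nb_{n+1}^2\le Q_+,\tag{4.3}$$

$$p_n\le\tfrac54a_n,\qquad a_n\le b_{n+1},\qquad a_n^3\le Q_+,\qquad\vartheta\le a_n^{-1/5},\qquad y_{n+1}<\tfrac15.\tag{4.4}$$

*Proof.* By (2.6), $a_n\to Q<Q_+$ and $b_n\to1$, so (4.3) holds for large $n$. Assume (4.3) at an index $n$. We prove (4.4) at $n$ and, if $n\ge1$, (4.3) at $n-1$. We drop the subscript $n$ and write $+$ for $n+1$.

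*Step 1: proof of (4.4).* By (4.2) and (II), $1/b_+=1+py\le1+px$. Also $px\le27/(256Q'_n)<1/2$. By (4.3),

$$p\le\vartheta a^2/b_+^2\le\vartheta a^2(1+px)^2.$$

The function $(1+cx)^2/c$ decreases for $0<c\le1/x$. Hence $c\le\vartheta a^2(1+cx)^2$ for every $c\in(0,p]$.

If $p\ge\frac54a$, the choice $c=\frac54a$ gives $\frac54\le\vartheta a(1+\frac54a(1-a))^2$. The right side is largest at $a=4/5$, where it equals $1.152\vartheta<\frac54$. So $p<\frac54a$.

If $p\ge1/a$, the choice $c=1/a$ gives $1/a\le\vartheta$, so that $x\le\log(1/a)\le0.0621h$. But (4.3) gives $\log(1/a)\ge0.96h-2px\ge0.8h$, a contradiction. So $p<1/a$, and $b_+\ge a$.

It follows that $a^3\le Q_+$. Then $h\le\frac{25}8\log(1/a)$, which gives $\vartheta\le a^{-1/5}$.

Put $\mu=y_+/y=pb_+\le\vartheta a^2/b_+$. Then $y_+(1-y_+)\le\vartheta a^2x\le4\vartheta/27<0.16$. Since $y_+\le px<1/2$, we get $y_+<1/5$. Using $b_+\ge a$ and $1/b_+\le1+\frac54ax\le\frac{21}{16}$, we also obtain

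$$\mu\le a^{4/5},\qquad\mu\le1.42a^2,\qquad a(1-\mu y)^2\le Q_+.\tag{4.5}$$

*Step 2: the inward step.* Let $\eta=Q_+/Q_{n-1}-1\ge0$. By (4.2), $1/a_{n-1}=1+xb^3/Q_{n-1}$. So (4.3) at $n-1$ is equivalent to

$$\Phi:=b^2-(1+\eta)(1-a)b^3\le Q_+.$$

We derive this from (4.5). If $a<Q_+$, replace $(a,\mu)$ by $(Q_+,0)$, keeping $x=1-a$. This increases $\Phi$ and preserves (4.5). We may therefore assume $a\ge Q_+$.

Put $Y=y/b$ and $\beta=a(1-\mu)/x$. A direct calculation gives

$$\frac{a(1-\mu y)^2-\Phi}{xb^3}=\beta Y(1+Y)\big(2+(1-\mu)Y\big)-Y+\eta\ \ge\ (3-\mu)\beta Y^2-(1-2\beta)Y+\eta.\tag{4.6}$$

It suffices to show that the right side is nonnegative. This is clear when $\beta\ge1/2$. There are three cases.

- If $a\ge5/8$, then $1-\mu\ge1-a^{4/5}\ge\frac45x$, so $\beta\ge1/2$.

- If $2/5\le a\le5/8$, then $\beta\ge1/2$ follows from $3a-1-2.84a^3\ge0$. This concave function is positive at both endpoints.

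- If $0.264\le a\le2/5$, then $3-\mu\ge2.75$. Also $\beta\ge1.22a$, because the concave function $1.22a-0.22-1.42a^2$ is positive at both endpoints.

In the last case, $a\ge Q_+$ gives

$$\eta\ge\log\frac{Q_+}{Q_{n-1}}\ge\frac{\log(1/a)}{24}-0.0166\ge0.082-\frac a6\ge\frac{(1-2.44a)^2}{13.42\,a}.$$

The third inequality uses the tangent to $\log(1/a)$ at $a=1/4$. The fourth holds at both endpoints, and its right side is convex. So the quadratic in (4.6), with $\beta$ lowered to $1.22a$ and $3-\mu$ to $2.75$, has nonpositive discriminant. ∎

Let $Z_n=x_n/y_n$ and $s_n=a_0\cdots a_{n-1}$. Then $Z_0=s_0=1$ and $s_n\downarrow0$.

**Corollary 4.3.** *For $n\ge0$,*

$$Z_n\ge s_n^{-1},\qquad Z_n\ge0.983\,s_n^{-7/4},\qquad Z_{n+1}\ge0.879\,s_n^{1/4}s_{n+1}^{-2},\tag{4.7}$$

$$x_n\ge0.32(1-Q),\qquad q_0^2\ge0.3(1-Q),\qquad q_\infty\le e^{5/4}q_0.\tag{4.8}$$

*Proof.* By (4.2)–(4.4),

$$Z_{n+1}/Z_n=Q_nQ_n'(a_nb_{n+1})^{-4}\ge(\vartheta a_n)^{-2}\ge a_n^{-1}.$$

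By (4.1) and (4.3),

$$Z_n=\frac{1+e_n}{1+e_{-n}}\prod_{j<n}\frac{Q^2}{(a_jb_{j+1})^4}\ge0.983\prod_{j<n}\frac{(Q/Q_+)^2}{a_j^2}.$$

Here $(Q/Q_+)^2=Q_+^{1/12}\ge\max(a_j^{1/4},0.895)$. This proves (4.7).

Next, $x_n\ge1-Q^{0.32}\ge0.32(1-Q)$ and $x_0=(1+e_0)q_0^2$. Finally, $y_n\le x_ns_n=s_n-s_{n+1}$, so

$$\log(q_\infty/q_0)=-\sum_{n\ge1}\log b_n\le\tfrac54\sum_{n\ge1}y_n\le\tfrac54.\qquad∎$$

### 4.3. Verification of non-degeneracy

**Proposition 4.4.** *If $1<\Lambda\le3.07$, then $H\xi=\Lambda W\xi$ has no nonzero solution in $\ell^2$.*

*Proof.* Suppose $\xi$ is such a solution. Put $f_n=\xi_{-n}/A_n$ and $g_n=\xi_n/B_n$. Then $f_0=g_0$, and

$$f_n-a_nf_{n+1}=\Lambda x_ng_n\quad(n\ge0),\qquad g_n-b_ng_{n-1}=\Lambda y_nf_n\quad(n\ge1).\tag{4.9}$$

These relations determine $\xi$ from $f_0$, so we normalize $f_0=1$.

The sequence $g$ is bounded, because $\kappa^{-n}\xi_n=\xi_0+\Lambda\sum_{j=1}^n\kappa^{-j}W_{-j}\xi_{-j}$ and $W_{-j}=O(\kappa^{2j})$. Comparing $\xi=\Lambda GW\xi$ with $\psi=GW\psi$ at negative indices shows that $f$ is bounded too.

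Set $K=\Lambda^2-1\le8.425$ and $d_n=f_{n+1}-\Lambda g_n$. Then (4.9) gives

$$f_{n+1}-f_n=x_nd_n,\qquad b_nd_{n-1}-a_nd_n=Ky_nf_n,\qquad a_0d_0=1-\Lambda<0.\tag{4.10}$$

The numbers $\theta_n=A_nB_n$ tend to zero and satisfy $\theta_nb_n=\theta_{n-1}a_{n-1}$. We will show that $f_n>0$ for all $n$. By (4.10), $\theta_na_nd_n$ is then negative and decreasing. Since it tends to zero, this is a contradiction.

Let $F$ be the piecewise linear function on $(0,1]$ with $F(s_n)=s_nf_n$. By (4.9), its slope on $(s_{n+1},s_n)$ is $\Lambda g_n$. Put $L=3/4$.

*Step 1: $F>0$ on $[L,1]$.* Otherwise, let $s_*\ge L$ be the largest zero of $F$. As long as $s_n>s_*$, (4.10) gives $d_n<0$ and $0<f_n\le1$. For these $n$, by (4.9) and $b_{j+1}\ge a_j$,

$$\Lambda-g_n\ge(\Lambda-1)\,b_1\cdots b_n\ge(\Lambda-1)s_n .$$

Thus $F'(s)\le\Lambda\big(1+(\Lambda-1)(1-s)\big)$ on $(s_*,1)$. Integrating gives $1\le3.07(\frac14+\frac{2.07}{32})<1$, which is false.

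*Step 2: a supersolution.* Choose $n_0$ with $s_{n_0+1}<L\le s_{n_0}$. For the rest of the argument we move the node $s_{n_0}$ to $L$. That is, we reset

$$s_{n_0}=L,\qquad a_{n_0}=1-x_{n_0}=s_{n_0+1}/L,\qquad f_{n_0}=F(L)/L>0.$$

The slope of $F$ is unchanged. So the first identity of (4.10) still holds for $n\ge n_0$, and the second for $n>n_0$.

Put $\varphi_n=L-s_n$. We claim that

$$S_n:=b_ns_{n-1}-a_ns_n-Ky_n\varphi_n>0\qquad(n>n_0).$$

Write $s=s_n<L$. For $n\ge n_0+2$, relations (4.2), (4.4) and (4.7) give

$$\frac{S_n}{y_n}=s\Big(Z_n+\frac{Z_{n-1}}{a_{n-1}p_{n-1}}-1\Big)-K(L-s)\ge1.76s^{-3/4}+7.425s-6.32.$$

This is positive, because the tangent line at $s=3/8$ gives $1.76s^{-3/4}\ge6.42-7.35s$.

For $n=n_0+1$, the last bound in (4.7), applied before the node is moved, gives $Z_n\ge0.81s^{-2}$. Since $y_n<1/5$,

$$\frac{S_n}{sy_n}=Z_n-1-\Big(\Lambda^2-\frac1{y_n}\Big)\Big(\frac Ls-1\Big)\ge\frac{0.81-3.32s+3.425s^2}{s^2}.$$

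The numerator has negative discriminant. This proves the claim.

*Step 3: comparison.* For $n\ge n_0$, define

$$J_n=\theta_{n+1}b_{n+1}\,\frac{f_{n+1}\varphi_n-f_n\varphi_{n+1}}{x_n}.$$

The fraction equals both $d_n\varphi_n-s_nf_n$ and $d_n\varphi_{n+1}-s_nf_{n+1}$. Hence $J_n\to0$ and

$$J_n-J_{n-1}=\theta_nS_nf_n\qquad(n>n_0).$$

Suppose $m>n_0$ is the first index with $f_m\le0$. Then $J_{m-1}<0$. It follows that $J_m\le J_{m-1}<0$, and this forces $f_{m+1}<0$. By induction, $J_n\le J_{m-1}<0$ for all $n\ge m$, contrary to $J_n\to0$. So $f_n>0$ for every $n$. ∎

**Corollary 4.5.** *Every solution satisfying (II) is non-degenerate.*

*Proof.* Lemma 4.1 gives $\psi^2\le0.771$, $|w|\le0.008\psi$ and $|e_n|\le0.00825$. By (2.7), $P=3W+W^{1/2}EW^{1/2}$, where

$$\|E\|\le\frac{0.0163+1.065^2\cdot0.771/33+3\cdot0.00825}{1-0.00825}<0.069.$$

The Birman–Schwinger operator $T=W^{1/2}GW^{1/2}$ is compact and self-adjoint. By Proposition 4.4 it has no eigenvalue $1/\Lambda$ with $|\Lambda-3|\le0.07$. Thus $\|(I-3T)^{-1}T\|\le1/0.07$.

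If $H\xi=P\xi$, then $\zeta=W^{1/2}\xi$ satisfies $\zeta=(I-3T)^{-1}TE\zeta$. Hence $\zeta=0$ and $\xi=0$. ∎

### 4.4. Proof of Theorem 2.1(a) and (b)

*The seed.* At $\kappa=0$, system (2.5) reduces to equations for $q_0$ and $\Omega_0$, with $q_n=q_0$ for $n\ge0$. For $q_0\in[0.95,1.05]$, the equation for $\Omega_0$ is a contraction on the ball $|\Omega_0|\le q_0/80$. By (2.3), the continuous function $N_1(U_0)-q_0$ changes sign on this interval. We obtain a solution satisfying (I). It has least period $2\pi$ and $u_0(0)>0$, so it corresponds to $X_*$.

*From $0$ to $\kappa_0$.* By Lemma 2.3 and Proposition 3.1, the analytic implicit function theorem applies at every solution satisfying (I). The improved bounds show that nearby solutions also satisfy (I).

These solutions are bounded in $\mathcal E$, and $\mathcal K_\kappa$ is compact. At the endpoint of a maximal interval of continuation, a subsequence therefore converges to a solution satisfying (I). Local uniqueness there extends the curve. So the curve reaches $\kappa_0$.

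*At $\kappa_0$, condition (II) holds.* Here $\bar q^2\le0.87$ and $|\Omega_n|\le0.00885\,\bar q$. Thus $|N_\perp(U_n)|\le0.37\bar q^3$, and (2.4) gives $|w_n|\le\bar q^3\kappa^{3|n|}/100$. The proof of Proposition 3.1 and (2.5) give

$$\psi_n\ge0.9\,\bar q\kappa^n\quad(n\ge0),\qquad\psi_{-n}\ge\tfrac43\cdot0.986\cdot0.98\,\bar q^3\kappa^{3n}\quad(n\ge1).$$

So $|w_n|\le\psi_n/100$ for all $n$. By (3.1), $A_n\le0.66B_n$ for $n\ge1$. Then (4.1) gives $y_n<x_n$.

*From $\kappa_0$ to $1$.* By (2.4) and (2.5), the sequences $\kappa^{-n}B_n$, $\kappa^{-3n}A_n$ and $\kappa^{-3|n|}w_n$ depend continuously, in the supremum norm, on the solution $(\kappa,U)$. Under (II) the first two are bounded away from zero. Hence $x_n$, $y_n$ and $|w_n|/\psi_n$ are also continuous in that norm.

Lemma 4.1 gives $\sup|w_n|/\psi_n\le0.008$. Corollary 4.3 gives $\inf_{n\ge1}(x_n-y_n)>0$. Thus (II) persists for nearby solutions.

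By Lemma 4.1 and (4.8), solutions satisfying (II) are bounded in $\mathcal E$. By (4.8) and (2.5), their limits at any $\kappa<1$ still have $\psi>0$, and so satisfy (II). With Corollary 4.5, the previous continuation argument now reaches every $\kappa<1$.

Equation (2.2) turns analyticity in $\mathcal E$ into analyticity in $\mathcal H^2_{\rm sym}$. Part (a) is Lemma 2.3. Part (b) follows from (I), Lemma 4.1, (4.8) and (2.6). ∎

## 5. The long wave regime

### 5.1. Proof of Theorem 2.1(c)

Let $r=q_\infty^2/(1-Q)$. By Lemma 4.1 and (4.8), $r$ lies between two positive absolute constants. For $n\ge0$, put

$$\sigma_n=r^2Q^n,\quad\Delta_n=\sigma_n-\sigma_{n+1},\quad v_n=\frac{q_n}{q_\infty},\quad\tilde v_n=\frac{(1-Q)A_n}{\kappa^{3n}q_\infty^3}.$$

Equations (2.5) become

$$\sigma_n\tilde v_n=\sum_{j\ge n}\Delta_j(1+e_j)v_j^3,\qquad v_n=1-\sum_{j>n}\Delta_j\sigma_j(1+e_{-j})\tilde v_j^3.\tag{5.1}$$

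In particular, $0<v_n\le1$ and $0<\tilde v_n\le1.01$.

The function $\phi(\sigma)=(1+\sigma^2)^{-1/2}$ satisfies

$$\sigma\phi(\sigma)=\int_0^\sigma\phi(s)^3\,ds,\qquad\phi(\sigma)=1-\int_0^\sigma s\,\phi(s)^3\,ds.$$

Both $\Delta_j$ and $e_j$ are $O(1-Q)$. So substituting $\phi(\sigma_n)$ for $v_n$ and $\tilde v_n$ in (5.1), with the first equation divided by $\sigma_n$, leaves errors $O(1-Q)$.

Let $D_n=\sup_{j\ge n}|v_j-\phi(\sigma_j)|$. Subtracting gives

$$|\tilde v_n-\phi(\sigma_n)|\le C(1-Q+D_n),\qquad D_n\le C(1-Q)+C\sum_{j>n}\Delta_jD_j .$$

Since $\sum\Delta_j=r^2$, the discrete Gronwall inequality yields $D_0=O(1-Q)$.

The identity $A_0=B_0$ reads $r\tilde v_0=v_0$, so $r=1+O(1-Q)$. Therefore $v_n$ and $\tilde v_n$ both equal $\phi(Q^n)(1+O(1-Q))$. Together with Lemma 4.1, this is the asserted formula, for both signs of $n$.

Finally, $\sum\psi_n^2$ is asymptotic to a Riemann sum for

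$$\int_{\mathbb R}\frac{4e^{-2z}}{1+e^{-8z}}\,dz=\frac\pi{\sqrt2}.$$

By (2.1), multiplication by $8\gamma_{\rm in}/(3|\Gamma|)$ gives the limiting norm. ∎

### 5.2. Other frequencies in a narrow gap

Fix $|\nu|<1$ and put $\nu_0=\varsigma\nu$. After rescaling, the envelope system of [1] is

$$\mathsf U'=\mathsf U-\nu_0\mathsf V-\mathsf V^3,\qquad\mathsf V'=-\mathsf V+\nu_0\mathsf U+\mathsf U^3.\tag{5.2}$$

It conserves $\mathsf U\mathsf V-\frac{\nu_0}2(\mathsf U^2+\mathsf V^2)-\frac14(\mathsf U^4+\mathsf V^4)$, whose zero level consists of two homoclinic loops. Take the orbit with $\mathsf U(0)=\mathsf V(0)=\sqrt{2(1-\nu_0)}$. It satisfies $\mathsf U(z)=\mathsf V(-z)$ and decays at the rate $\sqrt{1-\nu^2}$.

**Theorem 5.1.** *Let $\gamma_{\rm in}<4\omega_0^2$ and $0<\varrho<1-|\nu|$. For all small $\epsilon>0$, (1.1) has a breather of frequency $\omega_b=\omega_0-\epsilon\nu/(2\omega_0)$ such that, uniformly in $n$ and $t$,*

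$$\begin{pmatrix}X_n^A\\X_n^B\end{pmatrix}=2\sqrt{\frac{\epsilon}{3|\Gamma|}}\,(-1)^n\begin{pmatrix}\mathsf U(\epsilon n/\gamma_{\rm in})\\ \varsigma\mathsf V(\epsilon n/\gamma_{\rm in})\end{pmatrix}\cos\omega_bt+O\big(\epsilon^{3/2}e^{-\varrho\epsilon|n|/\gamma_{\rm in}}\big).$$

*Proof.* Use (2.1) with $\tau=\omega_bt$ and $\delta=\gamma_{\rm in}/\omega_b^2$, and put $\varepsilon=1-\kappa=\epsilon/\gamma_{\rm in}$. The equation becomes $\mathcal Lu=\varepsilon\hat\nu u+N(u)$, where $\hat\nu=\nu_0+O(\varepsilon)$.

We work in the norm $\sup_ne^{\varrho\varepsilon|n|}|\cdot|$. In this norm $\|\varepsilon G\|\le(1-\varrho)^{-1}+o(1)$. Since $8\omega_0^2/\gamma_{\rm in}>2$, the inverse of $\mathcal L_\perp-\varepsilon\hat\nu$ is uniformly bounded.

Let $\Psi_n=\mathsf V(\varepsilon n)$ and $\mathcal D=I-\varepsilon G(\nu_0+3\Psi^2)$. We claim that $\mathcal D^{-1}$ is uniformly bounded. The operator $\mathcal D$ is a compact perturbation of the invertible operator $I-\varepsilon\nu_0G$. So if the claim fails, there are unit vectors $\xi$ with $\mathcal D\xi\to0$ along a sequence $\varepsilon\to0$.

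The vectors $\zeta=\xi-\mathcal D\xi$ satisfy

$$\zeta_n-\kappa\zeta_{n-1}=\varepsilon(\nu_0+3\Psi_{-n}^2)\xi_{-n}.$$

They are therefore uniformly Lipschitz in $z=\varepsilon n$. A subsequence converges locally uniformly to a bounded function $\zeta(z)$, and $(\zeta(-z),\zeta(z))$ solves the linearization of (5.2).

The Wronskian of this solution with $(\mathsf U',\mathsf V')$ is constant and tends to zero, so the two are proportional. Since $\mathsf U'(0)=-\mathsf V'(0)\ne0$, we get $\zeta\equiv0$. It follows that $\|\Psi^2\xi\|\to0$. Hence $1\le|\nu|/(1-\varrho)$, a contradiction.

Now write $u=\sqrt\varepsilon\,\big((\Psi+\xi)\cos\tau+w\big)$. By Taylor's formula, $\varepsilon^{-1}H\Psi-\nu_0\Psi-\Psi^3=O(\varepsilon)$. The equation takes the form

$$w=\varepsilon(\mathcal L_\perp-\varepsilon\hat\nu)^{-1}N_\perp\big((\Psi+\xi)\cos\tau+w\big),\qquad\mathcal D\xi=O(\varepsilon+\|w\|+\|\xi\|^2).$$

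For $\|\xi\|\le1$, the first equation is a contraction. Its solution $w(\xi)$ and the derivative $w'(\xi)$ are both $O(\varepsilon)$. The second equation is then a contraction on a ball $\|\xi\|\le C\varepsilon$. ∎

## 6. Extensions

### 6.1. The topologically non-trivial phase

**Corollary 6.1.** *For $\lambda_\star<\lambda\le\omega_0^2/(5\gamma_{\rm out})$, (1.1) has an analytic family of breathers of frequency $\omega_0$. In the variables $\tilde X_n^A=X_n^B$, $\tilde X_n^B=X_{n+1}^A$, it has properties (a)–(c) of Theorem 2.1, with $\kappa=\lambda_\star/\lambda$ and with $\lambda\gamma_{\rm out}$ in place of $\gamma_{\rm in}$. The limit in (c) is now $\lambda\downarrow\lambda_\star$.*

*Proof.* This standard shift of the unit cell exchanges $\gamma_{\rm in}$ and $\lambda\gamma_{\rm out}$, so Theorem 2.1 applies. Its branch is jointly analytic in $(\kappa,\delta)$, by uniqueness of the seed and the implicit function theorem along compact arcs. ∎

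For the parameters of [1], where $\gamma_{\rm out}=3/2$, this covers $1/3<\lambda\le2/5$. The same shift extends Theorem 5.1 to small $\epsilon<0$.

### 6.2. More general nonlinearity

**Corollary 6.2.** *Let $V$ be even and real-analytic near $0$, with $V''(0)=\omega_0^2>0$ and $\Gamma=V''''(0)/6\ne0$. There is $\delta_0(V)>0$ such that Theorem 2.1 holds for $\delta\le\delta_0(V)$, with a small-amplitude dimer orbit as the seed.*

*Proof.* Now $N(z)=\frac43z^3+\sum_{j\ge2}c_j\delta^{j-1}z^{2j+1}$. For small $\delta$, this series converges on any fixed ball of $\mathcal A$. In (2.5), $N(U_n)$ is replaced by $\kappa^{-3|n|}N(\kappa^{|n|}U_n)$, which is still analytic in $\kappa$.

The bounds (2.3) acquire an extra term $C\delta(|\alpha|+|w|)^5$. The bounds (2.7) acquire $C\delta(|\psi|+|w|)^4$, and $M\ge0$ still holds. Every numerical bound deduced from (2.3) and (2.7) was rounded with strict slack, so it absorbs these terms when $\delta$ is small. In Lemma 4.1 the extra contribution to $e_n$ is $O(\delta\psi_n^2)=O(\delta(1-Q))$, as required. The rest of the proof is unchanged. ∎

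## 7. Discussion and final remarks

The two-site breathers of the anti-continuous limit and the mid-gap Dirac solitons are the two ends of one analytic, non-degenerate branch. For $\gamma_{\rm in}\le\omega_0^2/5$, the mid-gap connection observed numerically in [1] is therefore a theorem.

Several questions remain. We have not optimized the constant $1/5$. Non-degeneracy is proved in the reflection-symmetric class, so symmetry-breaking bifurcations and dynamical stability are not decided. The global argument uses nearest-neighbor coupling and the one-sided kernel $G$, which is special to the frequency $\omega_0$. At other frequencies in the gap, Theorem 5.1 supplies the long wave solutions, but we have not connected them to $\lambda=0$. We have not treated the branches above and below the phonon spectrum.
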